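\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Local cohomological dimension of cones]
{Local cohomological dimension of cones over singular varieties: a short proof}
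\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ogus and Popa--Shen on the local
cohomological dimension of cones over singular projective varieties. It uses no
Hodge theory, no perverse sheaves, and no structure theory of $D$-modules.
\end{abstract}

\maketitle

\section{Introduction}

By the Lefschetz theorem, a complete intersection has the same cohomology as
projective space below the middle degree. Ogus discovered that, for an arbitrary
projective variety, the range in which this persists is closely tied to the
vanishing of local cohomology along its affine cone. Popa and Shen extended his
result to the cone defined by any ample line bundle. The purpose of this note is to
show that both theorems can be read off from a single entry of the Hodge-to-de Rham
spectral sequence of the complement of the cone.

For a closed subvariety $V$ of a smooth irreducible complex variety $Y$, the
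\emph{local cohomological dimension} and the \emph{local cohomological defect} are
\[
\lcd(V,Y)=\max\{q \mid \cH^q_V\cO_Y\neq 0\},\qquad
\lcdef(V)=\lcd(V,Y)-(\dim Y-\dim V).
\]
The defect is independent of $Y$; see Lemma \ref{lem:intrinsic}. Throughout,
varieties are reduced but may be reducible, singular cohomology has complex
coefficients, $X$ is a connected projective variety of dimension $n$, and $c\ge 0$
is an integer. Ogus' result \cite[Theorem 4.4]{Ogus}, in the form given to it in
\cite{PS}, reads:

\begin{introtheorem}[Ogus]\label{thm:classical}
Let $Z\subseteq \Aff^{N+1}$ be the affine cone over $X\subseteq\PP^N$. Then
$\lcdef(Z)\le c$ if and only if $\lcdef(X)\le c$ and restriction
$H^i(\PP^N)\to H^i(X)$ is bijective for every $i\le n-1-c$.
\end{introtheorem}

The general statement, which is the main result of Popa and Shen, is
\cite[Theorem 6.1]{PS}:

\begin{introtheorem}[Popa--Shen]\label{thm:general}
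Let $L$ be an ample line bundle on $X$, let
\[
Z=C(X,L)=\Spec\bigoplus_{m\ge 0}H^0(X,L^m),
\]
and let $\lambda_i\colon H^i(X)\to H^{i+2}(X)$ be multiplication by $c_1(L)$, where
$H^i(X)=0$ for $i<0$. Then $\lcdef(Z)\le c$ if and only if both of the following
hold:
\begin{enumerate}
\item $\lcdef(X)\le c$;
\item $\lambda_i$ is bijective for $-1\le i\le n-3-c$, and injective for
$i\le n-2-c$.
\end{enumerate}
\end{introtheorem}

We deduce both from a statement that makes no reference to $X$. Call a closed
subvariety of $\Aff^d$ \emph{quasi-homogeneous} if it is stable under a
$\CC^*$-action $t\cdot x=(t^{w_1}x_1,\dots,t^{w_d}x_d)$ with all $w_i>0$.

\begin{introtheorem}\label{thm:link}
Let $Z\subseteq\Aff^d$ be quasi-homogeneous of dimension $n+1\ge 1$, and let
$U=Z\smallsetminus\{0\}$. Then
\[
\lcdef(Z)\le c\iff \lcdef(U)\le c\ \text{ and }\ \tH^i(U)=0
\text{ for all } i\le n-1-c.
\]
\end{introtheorem}

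This too is known; it follows for instance from \cite[Corollary 3]{RSW}. What is
offered here is the proof, which runs as follows. Let $W=\Aff^d\smallsetminus Z$,
and let $M$ be the last nonzero cohomology group of $\cO_W$. For degree reasons
alone, the last singular cohomology group of $W$ that can be nonzero is
$M/\sum\partial_iM$. If the defect jumps at the vertex, then $M$ is supported
there, and a telescoping sum shows that this quotient is nonzero. Alexander duality
carries the conclusion from $W$ to $U$.

Let us compare this with the existing arguments. The proof in \cite{PS} computes
the Du Bois complexes of the cone and their depth, and combines this with the
criterion of Musta\c t\u a--Popa \cite{MP} and with a vanishing theorem derived
from Saito's theory of mixed Hodge modules. (That theory yields finer information
on cones as well; see \cite{CDO}.) Reichelt, Saito and Walther
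\cite[Corollary 7]{RSW} obtain Theorem \ref{thm:classical} from a general
topological formula for $\lcd$. They use the holonomicity of local cohomology, the
exact and faithful de Rham functor from holonomic $D$-modules to perverse sheaves,
and Whitney stratifications. Their last step, like ours, is the Gysin sequence.

The closest predecessors of our argument are \cite[Theorem 3.1]{LSW}, by
Lyubeznik, Singh and Walther, and \cite[Section 4]{HP}, by Hartshorne and Polini.
The former expresses high local cohomology modules supported at a point through the
singular cohomology of $W$, and would also give Theorem \ref{thm:link} after
Alexander duality. The latter proves Theorem \ref{thm:classical} for local complete
intersections and $c=0$. The idea of using the de Rham spectral sequence is taken
from these papers; it is described as folklore in \cite[Section 4]{WZ}. Both papers
use a structure theorem to write the modules in question as finite direct sums of
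copies of the injective hull $E$ of the residue field, and then use the de Rham
cohomology of $E$ to control the differentials. Our simplification is that none of
this is needed. Only the corner of the spectral sequence matters, no higher
differential can reach it, and its nonvanishing is the elementary
Lemma \ref{lem:weyl}.

\medskip
\noindent
\emph{Note.} The one deep result we quote is Grothendieck's comparison theorem, for
an open subset of affine space. The rest is textbook topology and the formal
properties of local cohomology. In particular we prove, rather than quote from
\cite{Ogus} or \cite{MP}, that the defect is intrinsic.

\section{Main results}

\subsection{Preliminaries}
We first list the classical facts to be used.

\smallskip
\noindent
{\bf Singular cohomology.}
\begin{enumerate}
\item[(T1)] \emph{Grothendieck's comparison theorem} \cite[Theorem $1'$]{Gr}. The
hypercohomology of the algebraic de Rham complex of a smooth complex variety $W$ is
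its singular cohomology. Thus there is a spectral sequence
\[
E_1^{p,q}=H^q(W,\Omega^p_W)\implies H^{p+q}(W),
\]
with Zariski cohomology on the left, and with $d_1$ induced by the exterior
derivative.

\item[(T2)] \emph{Alexander duality} \cite[Corollary 3.45]{Hatcher}. If $K$ is a
nonempty, proper, compact and locally contractible subset of the sphere $S^r$, then
$\tH^i(K)\simeq\tH_{r-1-i}(S^r\smallsetminus K)$ for all $i$.

\item[(T3)] \emph{The Gysin sequence} \cite[Section 4.D]{Hatcher}. If $U$ is the
complement of the zero section in a line bundle on $X$ with first Chern class
$\pm\eta$, there is a long exact sequence
\[
\cdots\to H^{j-2}(X)\xrightarrow{\eta}H^j(X)\to H^j(U)\to
H^{j-1}(X)\xrightarrow{\eta}H^{j+1}(X)\to\cdots.
\]
\end{enumerate}

\smallskip
\noindent
{\bf Local cohomology.}
We refer to \cite{BS} for the basic theory. The sheaves $\cH^q_V\cO_Y$ are
quasi-coherent and commute with flat base change. The one with $q=\dim Y-\dim V$ is
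nonzero, so $\lcdef(V)\ge0$. If $Y$ is affine, there are isomorphisms of
$\cO(Y)$-modules
\begin{equation}\label{eq:complement}
H^q(Y\smallsetminus V,\cO)\simeq\Gamma(Y,\cH^{q+1}_V\cO_Y)
\qquad\text{for } q\ge1.
\end{equation}
The next lemma is standard. We include the proof, which is modeled on that of the
invariance of Lyubeznik numbers in \cite[Section 4]{Ly}.

\begin{lemma}\label{lem:intrinsic}
The number $\lcdef(V)$ does not depend on the embedding of $V$. If $U\to V$ is a
Zariski locally trivial $\CC^*$-bundle, then $\lcdef(U)=\lcdef(V)$.
\end{lemma}

\begin{proof}
For a closed point $p\in V\subseteq Y$, write $\widehat\cO_{V,p}=A/I$ with
$A=\widehat\cO_{Y,p}=\CC[[x_1,\dots,x_a]]$, and set
\[
e_p=a-\cd(A,I),\qquad\text{where }\ \cd(A,I)=\max\{q\mid H^q_I(A)\ne0\}.
\]
Completion is faithfully flat, so $\lcdef(V)=\dim V-\min_p e_p$.

Suppose that $\CC[[y_1,\dots,y_b]]\to\widehat\cO_{V,p}$ is a second surjection. The
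two together define a surjection $T=\CC[[x,y]]\to\widehat\cO_{V,p}$, with kernel
$J$. Choose $f_j\in A$ with the same image as $y_j$, and put $z_j=y_j-f_j$. Then
$T=A[[z]]$ and $J=(I,z)$. The module $H^q_{(z)}(T)$ is zero for $q\neq b$, and is a
nonzero free $A$-module $F$ for $q=b$. Hence $H^{q+b}_J(T)\simeq H^q_I(F)$ for all
$q$, which gives $e_p=a+b-\cd(T,J)$. This expression is symmetric in the two
presentations, so $e_p$ depends only on $\widehat\cO_{V,p}$.

Finally, by flat base change along $Y\times\CC^*\to Y$, taking the product with
$\CC^*$ increases each $e_p$ by one. It does the same to the dimension.
\end{proof}

\subsection{Local cohomological dimension via the complement}
This section contains the proof of Theorem \ref{thm:link}. Its algebraic input is a
weak form of Kashiwara's lemma. The operator in the proof is the familiar Taylor
series projector onto horizontal sections (see e.g.\ \cite[Section 8]{Katz}), with
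the roles of $x_i$ and $\partial_i$ exchanged.

\begin{lemma}\label{lem:weyl}
Let $M\neq0$ be a module over the Weyl algebra
$\CC\langle x_1,\dots,x_d,\partial_1,\dots,\partial_d\rangle$ on which each $x_i$
is locally nilpotent. Then $M\neq\sum_i\partial_iM$.
\end{lemma}

\begin{proof}
The sum $P_i=\sum_{k\ge0}\partial_i^kx_i^k/k!$ is finite on each element of $M$.
Since $x_i^k\partial_i=\partial_ix_i^k-kx_i^{k-1}$, we have
\[
P_i\partial_i=\sum_{k\ge0}\frac{\partial_i^{k+1}x_i^k}{k!}
-\sum_{k\ge1}\frac{\partial_i^{k}x_i^{k-1}}{(k-1)!}=0.
\]
As $P_j$ commutes with $\partial_i$ for $j\ne i$, the product $P=P_1\cdots P_d$
kills $\sum_i\partial_iM$. Now multiply a nonzero element of $M$ by a monomial in
the $x_i$ of the largest degree that does not kill it. The result is an element
$u\ne0$ with $x_iu=0$ for all $i$, and so $Pu=u\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:link}]
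After adding two coordinates of weight $1$, we may assume that $Z$ has codimension
at least $2$. Put
\[
W=\Aff^d\smallsetminus Z,\qquad \ell=\lcd(Z,\Aff^d)\ge2,\qquad
\delta=\lcdef(Z)=\ell-d+n+1.
\]
By \eqref{eq:complement}, we have $H^q(W,\cO_W)=0$ for $q\ge\ell$, while
\[
M:=H^{\ell-1}(W,\cO_W)\simeq\Gamma(\Aff^d,\cH^\ell_Z\cO_{\Aff^d})\neq0 .
\]
The operators $x_i$ and $\partial_i=\partial/\partial x_i$ act on the sheaf
$\cO_W$, so $M$ is a module over the Weyl algebra.

Each $\Omega^p_W$ is free, with basis the wedge products of the $dx_i$. The
spectral sequence (T1) is therefore confined to the rectangle $0\le p\le d$,
$0\le q\le\ell-1$. The only differential that can be nonzero and that starts or
ends at the corner $(d,\ell-1)$ is
\[
d_1\colon E_1^{d-1,\ell-1}=M^{\oplus d}\longrightarrow M=E_1^{d,\ell-1},\qquad
(m_i)\mapsto\sum_i\pm\,\partial_im_i .
\]
Consequently
\begin{equation}\label{eq:corner}
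H^k(W)=0\ \text{ for } k>d+\ell-1,\qquad
H^{d+\ell-1}(W)\simeq M\big/\textstyle\sum_i\partial_iM.
\end{equation}

Let $S=S^{2d-1}\subset\CC^d$ be the unit sphere, and let $K=Z\cap S$. Since the
weights are positive, the action gives a homeomorphism
$\RR_{>0}\times S\to\CC^d\smallsetminus\{0\}$. It identifies $\RR_{>0}\times K$
with $U$, and $\RR_{>0}\times(S\smallsetminus K)$ with $W$. The set $K$ is a
nonempty proper real algebraic subset of $S$, hence compact and locally
contractible, so (T2) shows that $H^k(W)$ is dual to $\tH^{2d-2-k}(U)$ for $k>0$.
As $2d-2-(d+\ell-1)=n-\delta$, we can rewrite \eqref{eq:corner} as
\begin{equation}\label{eq:link}
\tH^i(U)=0\ \text{ for } i<n-\delta,\qquad
\tH^{n-\delta}(U)^\vee\simeq M\big/\textstyle\sum_i\partial_iM.
\end{equation}

The local cohomology sheaves of $U\subseteq\Aff^d\smallsetminus\{0\}$ are the
restrictions of those of $Z\subseteq\Aff^d$, and $\dim U=\dim Z$. Hence
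$\lcdef(U)\le\delta$. Together with the first half of \eqref{eq:link}, this shows
that $\delta\le c$ implies both conditions on $U$.

For the converse, suppose that $\lcdef(U)\le c$ but $\delta>c$. Then
$\cH^\ell_Z\cO_{\Aff^d}$ vanishes away from the origin, so each $x_i$ is locally
nilpotent on $M$. Lemma \ref{lem:weyl} and the second half of \eqref{eq:link} give
$\tH^{n-\delta}(U)\ne0$. Since $n-\delta\le n-1-c$, the vanishing condition on $U$
fails.
\end{proof}

\subsection{Proof of the main result}
It remains to pass from $U$ to $X$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The graded ring $R=\bigoplus_{m\ge0}H^0(X,L^m)$ is finitely generated, with
$R_0=\CC$. Homogeneous generators of positive degree embed $Z$ in an affine space
as a quasi-homogeneous subvariety. For $s\in R$ homogeneous of positive degree, the
open set $X_s=\{s\neq0\}$ is affine, and
$R[1/s]=\bigoplus_{m\in\ZZ}H^0(X_s,L^m)$ by \cite[Lemma II.5.14]{Hartshorne}. These
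open sets cover $X$, so $U=Z\smallsetminus\{0\}$ is the complement of the zero
section in the total space of $L^{-1}$. In particular $\dim Z=n+1$, and
$\lcdef(U)=\lcdef(X)$ by Lemma \ref{lem:intrinsic}.

Since $U$ is nonempty and connected, $\tH^j(U)=0$ for $j\le0$. For $j\ge1$, (T3)
gives an exact sequence
\[
0\to\coker\lambda_{j-2}\to H^j(U)\to\ker\lambda_{j-1}\to0 .
\]
Thus $\tH^j(U)=0$ for all $j\le n-1-c$ exactly when $\lambda_i$ is surjective for
$-1\le i\le n-3-c$ and injective for $0\le i\le n-2-c$. Injectivity being automatic
for $i<0$, this is condition (2), and we conclude by Theorem \ref{thm:link}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Take $L=\cO_X(1)$. The classical cone is quasi-homogeneous, and removing its vertex
again leaves the complement of the zero section in $L^{-1}$. So the preceding proof
applies to it, and we only have to reinterpret condition (2).

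Put $\eta=c_1(L)$. As $L$ is ample, $\eta^j\ne0$ for $0\le j\le n$. We claim that
(2) is equivalent to
\begin{equation}\label{eq:betti}
H^i(X)=\begin{cases}\CC\,\eta^{i/2}& i\text{ even}\\ 0& i\text{ odd}\end{cases}
\qquad\text{for all }\ 0\le i\le n-1-c.
\end{equation}
Indeed, the surjectivity of $\lambda_i$ for $-1\le i\le n-3-c$ is equivalent to
\eqref{eq:betti}, by induction starting from $H^{-1}(X)=0$ and $H^0(X)=\CC$.
Moreover \eqref{eq:betti} implies that $\lambda_i$ is injective for $i\le n-2-c$,
because $\eta^{i/2+1}\ne0$ for even $i\ge 0$ in this range. Finally, $\eta$ is the
restriction of the hyperplane class, so \eqref{eq:betti} says precisely that
$H^i(\PP^N)\to H^i(X)$ is bijective for $i\le n-1-c$.
\end{proof}

\section{Other applications}

\subsection{A formula in terms of Betti numbers}
The equivalence of (2) with \eqref{eq:betti} used only that $L$ is ample. We can
therefore restate Theorem \ref{thm:general} as a formula in which $L$ does not
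appear.

\begin{corollary}
Let $\beta$ be the least $i$ with $b_i(X)\ne b_i(\PP^n)$, and $\beta=\infty$ if
there is none. For every ample line bundle $L$ on $X$ we have
\[
\lcdef\big(C(X,L)\big)=\max\{\lcdef(X),\,n-\beta\}.
\]
\end{corollary}

\begin{proof}
Since $\eta^j\neq0$ for $j\le n$, condition \eqref{eq:betti} holds if and only if
$\beta>n-1-c$, that is, $c\ge n-\beta$.
\end{proof}

\begin{example}
We recover two well-known values. Every cone over an abelian variety of dimension
$n\ge1$ has defect $n-1$, since $\beta=1$. Every cone over $\PP^a\times\PP^b$ with
$a,b\ge1$ has defect $a+b-2$, since $\beta=2$.
\end{example}

\end{document}
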